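# Sharp Lower Bounds for Locally Private Estimation via Decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the advantage with which a fully interactive protocol of bounded information cost can test the coordinates of a product distribution. The answer holds for every pair of coordinate distributions, every number of users and every budget, and a non-interactive protocol attains it. We also show that the testing bound of Duchi and Rogers holds with a better constant and without its bounded likelihood ratio hypothesis. The proofs replace each user by one channel that is a post-processing of the transcript under both hypotheses at once. As a consequence, under fully interactive $(\varepsilon,\delta)$-local differential privacy, the effective sample size for estimating a bounded or Gaussian mean in $d$ dimensions is $n\min\{1,\min\{\varepsilon,\varepsilon^2\}/d+\delta\}$, for all $\varepsilon$ and $\delta$.

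## 1 Introduction

In the local model of privacy, users randomize their own data before anyone else sees them (Warner, 1965; Duchi, Jordan and Wainwright, 2018). Lower bounds in this model are hardest to prove for fully interactive protocols, in which a user may speak many times and respond to everything said so far. Such protocols can be strictly more powerful than those that query each user once (Joseph, Mao, Neel and Roth, 2019).

Duchi and Rogers (2019) handle full interaction through information complexity, building on Garg, Ma and Nguyen (2014) and Braverman et al. (2016). Let $V$ be uniform on $\{-1,1\}^d$, let $n$ users hold vectors with independent entries $X_{ij}\sim P_{V_j}$, and let $Z$ be the transcript. Let $\beta$ be the strong data processing constant of the pair $(P_-,P_+)$. Their main theorem says that if $|\log(dP_+/dP_-)|\le b$, then every estimator $\hat V(Z)$ satisfies

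$$
\sum_{j=1}^d\mathbb P(\hat V_j\ne V_j)\ge\frac d2\left(1-\sqrt{\frac{7(e^b+1)\beta}{d}\,I(X_{\le n};Z\mid V)}\right).\tag{1}
$$

The likelihood ratio hypothesis excludes Gaussians. Acharya, Canonne, Sun and Tyagi (2023) report a gap in the truncation argument that was used to get around it. For approximate privacy, the fully interactive results of Duchi and Rogers also need a finite domain and a small $\delta$, and they leave the Gaussian case open.

We remove these restrictions. For every pair $(P_-,P_+)$, inequality (1) holds with $8/(1-\beta)$ in place of $7(e^b+1)$, and

$$
I(V;Z)\le 6\beta\, I(X_{\le n};Z).\tag{2}
$$

We then determine the order of the best achievable advantage for all $n$, $d$ and information budgets. Two natural strengthenings of (2) are false: the constant cannot be lowered below 2, and no constant suffices for a general parameter $V$. For private estimation, we obtain the minimax rate for all $(\varepsilon,\delta)$, including for Gaussians with correlated coordinates.

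The closest earlier results are the following. Barnes and Özgür (2021) replace bounded likelihood ratios by a smooth model with sub-Gaussian score. Their analogue of (2) involves the information cost along a path joining the two hypotheses. Barnes, Chen and Özgür (2020) use Fisher information to prove the Gaussian rate under pure privacy with full interaction. Acharya et al. (2023) treat non-product families, and their mutual information bound assumes sub-Gaussian likelihood ratios. Joseph et al. (2019) show that non-interactive private tests are optimal for a class of testing problems.

Most recently, Kazemi and Jog (2026) characterize the information complexity of testing two discrete distributions at constant advantage, with the cost measured under *one* hypothesis. Their argument, like that of Braverman et al., rests on the cut-and-paste inequality of Jayram (2009). Our main tool is a two-sided version of that inequality. It controls the costs under both hypotheses simultaneously, and it remains sharp when the advantage is small.

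**Notation.** All spaces are standard Borel and logarithms are natural. The symbols $\lesssim$ and $\asymp$ hide universal constants. We identify $\pm$ with $\pm1$ and write $v_{-j}$ for $v$ without its $j$th entry. For a channel $W$, the output law on input law $P$ is $WP$. A *garbling* of $W$ is $W$ followed by another channel. If $U$ is a uniform sign and $\xi=\mathbb E[U\mid Y]$, then $I(U;Y)=\mathbb E\varphi(\xi)$, where

$$
\varphi(x)=\tfrac12\big[(1+x)\log(1+x)+(1-x)\log(1-x)\big],\qquad \tfrac12x^2\le\varphi(x)\le x^2\log2 .
$$

When $Y\sim M_U$, we write $\Delta(M_-,M_+)=\mathbb E\xi^2$. The total variation distance is $\mathrm{TV}(M_-,M_+)=\mathbb E|\xi|$.

## 2 Problem setting and main results

We state the consequences for private estimation here and the general theorems in Section 4.

### 2.1 Protocols and privacy

User $i\in\{1,\dots,n\}$ holds $X_i$. A protocol writes messages $Z_1,\dots,Z_T$ on a public blackboard, where $T$ may be infinite. User $i_t$ draws $Z_t$ from a Markov kernel that depends on $X_{i_t}$ and $Z_{<t}$. The order of speakers is fixed. Empty messages simulate an adaptive order, and a message that ignores the data simulates public randomness.

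Write $Q(\cdot\mid x)$ for the law of the transcript $Z$ given $X_{\le n}=x$. We use the two fully interactive privacy notions of Duchi and Rogers, dropping their side conditions on the second.

**Assumption A (average KL privacy).** Whenever each $x^{(i)}$ differs from $x$ only in entry $i$,

$$
\frac1n\sum_{i=1}^nD_{\rm kl}\big(Q(\cdot\mid x)\,\|\,Q(\cdot\mid x^{(i)})\big)\le\kappa .
$$

In this case we set $\delta=0$.

**Assumption B (approximate privacy).** For all events $S$ and all $x,x'$ differing in one entry, $Q(S\mid x)\le e^\varepsilon Q(S\mid x')+\delta$. Here $\varepsilon\ge0$ and $\delta\in[0,1]$ are arbitrary, and we set $\kappa=\min\{\varepsilon,\varepsilon^2\}$.

### 2.2 Minimax rates for private estimation

Fix one of the assumptions. For i.i.d. data from a family with mean $\theta$, let $\mathfrak M_n$ be the infimum, over protocols satisfying the assumption and over estimators, of the worst-case risk $\mathbb E\|\hat\theta-\theta\|_2^2$.

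**Corollary 1.** *Let $\rho=\min\{1,\kappa/d+\delta\}$.*

1. *For the family of all distributions on $\{-1,1\}^d$, we have $\mathfrak M_n\asymp d/(1+n\rho)$.*
2. *For $N(\theta,\sigma^2I)$ with $\theta\in[-1,1]^d$ and $\sigma\ge1$, we have $\mathfrak M_n\asymp d\sigma^2/(\sigma^2+n\rho)$. If $\sigma<1$ and $n\rho\ge1$, then $\mathfrak M_n\gtrsim d\sigma^2/(n\rho)$.*

For $\delta=0$ these rates are known from the work cited above. The corollary shows that $\delta$ leaves the rate unchanged until it reaches order $\kappa/d$, however large $n$ or the domain may be.

For correlated coordinates, the rate is the value of an allocation problem over

$$
\mathcal R_\kappa=\Big\{r\in[0,1]^d:\sum_jr_j\le\kappa\Big\}.
$$

**Corollary 2.** *Consider $N(\theta,\Sigma)$, where $\Sigma$ is known and has eigenvalues $\sigma_j^2>0$. Use an eigenbasis as coordinates, and let $\theta$ range over the box $|\theta_j|\le B_j$, where $0<B_j\le\sigma_j$. Then*

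$$
\mathfrak M_n\asymp\min_{r\in\mathcal R_\kappa}F(r),\qquad F(r)=\sum_{j=1}^d\frac{\sigma_j^2}{\sigma_j^2/B_j^2+n(r_j+\delta)} .
$$

When $\delta=0$, $\kappa>0$ and $n$ is large, this is of order $n^{-1}\big[(\operatorname{tr}\Sigma^{1/2})^2/\kappa+\operatorname{tr}\Sigma\big]$. The quantity $\operatorname{tr}\Sigma^{1/2}$ also governs the central model (Dagan et al., 2024). We prove the upper bounds next and the lower bounds in Appendix D.

## 3 Achievability, tensorization and dependence

### 3.1 A non-interactive estimator

Consider Corollary 2 under Assumption B, and fix $r\in\mathcal R_\kappa$. With probability $\delta$, a user publishes the signs of all coordinates. Otherwise the user draws a set $J$ independently of the data, and publishes $J$ together with a randomized response for each sign in $J$. There are two cases; if $\varepsilon=0$ we take $J$ empty.

- If $0<\varepsilon<1$, take $|J|\le1$ and $\mathbb P(j\in J)=r_j/\varepsilon^2$, and use privacy level $\varepsilon$.
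- If $\varepsilon\ge1$, lay intervals of lengths $r_j$ end to end, and let $J$ index those hit by a uniformly shifted copy of $\mathbb Z$. Then $\mathbb P(j\in J)=r_j$ and $|J|\le\lceil\varepsilon\rceil\le2\varepsilon$. Use privacy level $1/2$ for each sign.

This mechanism is $(\varepsilon,\delta)$-private. Inverse probability weighting gives two unbiased estimates of $\mathbb E\,\mathrm{sign}(X_{ij})$ from each user, with second moments $1/\delta$ and $O(1/((1-\delta)r_j))$. The better one has second moment $O(1/(r_j+\delta))$.

The mean of the sign is $2\Phi(\theta_j/\sigma_j)-1$, with $\Phi$ the standard normal distribution function. On the relevant interval, the inverse of this map is $O(\sigma_j)$-Lipschitz. Averaging over users, projecting onto that interval and inverting therefore gives risk $O(\min\{B_j^2,\sigma_j^2/(n(r_j+\delta))\})$ in coordinate $j$. The total is $O(F(r))$.

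For data in $\{-1,1\}^d$ no inversion is needed. Under Assumption A, choose $\varepsilon$ with $\min\{\varepsilon,\varepsilon^2\}=\kappa$. An $\varepsilon$-private channel has KL divergence at most $\min\{\varepsilon,\varepsilon^2/2\}$ between any two inputs (Bun and Steinke, 2016), so the same mechanism applies.

### 3.2 Exact tensorization fails

Inequality (2) does not hold with constant 1. Let $d=1$, let $P_-$ be the point mass at 0, and let $P_+=\mathrm{Bernoulli}(p)$. Put $L=\log(1/p)$. Appendix D shows that $\beta\le(1+o(1))(\log2)/L$ as $p\to0$.

Let the users publish their bits in turn until the first 1 appears. As $n\to\infty$, the error tends to 0 and $I(V;Z)\to\log2$. The entropy of a geometric variable gives $I(X_{\le n};Z\mid V)\le(L+1)/2$. Letting $p\to0$ shows that the constant in (2) is at least 2. The example also rules out any lower bound on the error of the form $c\exp(-C\beta I(X_{\le n};Z\mid V))$.

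### 3.3 General parameters

No version of (2) holds for arbitrary $V$. Let $V=(J,S)$ be uniform on $\{1,\dots,k\}\times\{0,1\}^m$. An observation $X$ consists of $k$ blocks of $m$ bits. Block $J$ equals $S$, and the other blocks are uniformly random. A single observation is uniform and independent of $J$. Hence any channel $X\to Y$ satisfies

$$
I(V;Y)=\frac1k\sum_{j=1}^kI(\text{block }j;Y)\le\frac1kI(X;Y).
$$

Now take two users. The first publishes the first $\ell$ bits of every block. The second publishes, in full, the first of its own blocks that matches the first user's corresponding prefix. This block is $S$ with probability at least $1-k2^{-\ell}$, and $H(Z)\le(k\ell+m)\log2$. By Fano's inequality, $I(V;Z)/I(X_{\le2};Z)\to1$ as $m\to\infty$ and then $\ell\to\infty$.

## 4 Lower bounds via information complexity

### 4.1 Strong data processing for arbitrary pairs

Let $U$ be a uniform sign, let $X\sim P_U$, and let $Y$ be the output of a channel applied to $X$. The constant $\beta$ is the least number with $I(U;Y)\le\beta I(X;Y)$ for all channels. Since $I(X;Y)=I(U;Y)+I(X;Y\mid U)$, the number

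$$
\lambda=\frac{\beta}{1-\beta}
$$

is the least constant with $I(U;Y)\le\lambda I(X;Y\mid U)$.

As in the introduction, $V$ is uniform on $\{-1,1\}^d$, and given $V$ the entries $X_{ij}\sim P_{V_j}$ are independent.

**Theorem 1.** *Let $(P_-,P_+)$ be any pair with $\beta<1$. Every protocol and every estimator satisfy*

$$
\sum_{j=1}^d\mathbb P(\hat V_j\ne V_j)\ge\frac d2\left(1-\sqrt{\frac{8\beta}{(1-\beta)d}\,I(X_{\le n};Z\mid V)}\right).
$$

*Moreover, $I(V;Z)\le6\beta I(X_{\le n};Z)$.*

This improves (1) whenever (1) applies. Indeed, suppose $|\log(dP_+/dP_-)|\le b$. Both posterior probabilities of $U$ given $X$ are then at least $1/(e^b+1)$. So the channel from $X$ to $U$ outputs a fair coin with probability $2/(e^b+1)$, and convexity gives $\beta\le1-2/(e^b+1)$. Thus $8/(1-\beta)\le4(e^b+1)$.

A bound in terms of $\beta$ alone can be loose when users are few, or when the evidence comes in rare, decisive observations. The next theorem covers these cases. Define the average advantage

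$$
\mathrm{Adv}(Z)=\max_{\hat V}\frac1d\sum_{j=1}^d\big(1-2\mathbb P(\hat V_j\ne V_j)\big).
$$

For $0<a\le1$, put $h_a(x)=\min\{x^2/a,|x|\}$ and

$$
\Gamma_a(r)=\sup\big\{\mathbb E\,h_a(\mathbb E[U\mid Y]):\ I(X;Y\mid U)\le r\big\}.
$$

The supremum is over channels acting on a single entry.

**Theorem 2.** *Let $(P_-,P_+)$ be any pair, let $n,d\ge1$, and let $0\le R<\infty$. With $\sup\emptyset=0$, set*

$$
\alpha=\sup\Big\{a\in(0,\tfrac12]:\ n\Gamma_a\Big(\frac R{nd}\Big)\ge a\Big\},\qquad G=n\Gamma_1\Big(\frac R{nd}\Big).
$$

*Taking suprema over all protocols with $I(X_{\le n};Z\mid V)\le R$, we have*

$$
\frac\alpha{10}\le\sup\mathrm{Adv}(Z)\le9\alpha,\qquad
\frac d2\big(1-e^{-G/2}\big)\le\sup I(V;Z)\le d\min\{\log2,\,4G\}.
$$

*The lower bounds hold already for non-interactive protocols that pass every entry $X_{ij}$ through one fixed channel.*

The function $\Gamma_1$ is concave and $\sup_r\Gamma_1(r)/r\ge\lambda$, so $\lim_{n\to\infty}G\ge\lambda R/d$ for $R>0$. A budget of order $d/\lambda$ therefore suffices for constant advantage once $n$ is large. Thus the coefficient $\beta/(1-\beta)$ in Theorem 1 has the right order for every pair. We prove both theorems in Appendix B.

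### 4.2 Decoupling the users

Consider two hypotheses $s\in\{-,+\}$, under which the $X_i\sim P_{i,s}$ are independent. Let $M_s$ be the law of $Z$. Let $Q_i^s$ be the channel from $X_i$ to $Z$ when all *other* users draw their data under hypothesis $s$.

Jayram's inequality bounds the distance between $M_-$ and $M_+$ using only the channels $Q_i^-$, or only the channels $Q_i^+$. This is not enough for Theorem 1. For $P_\pm=N(\pm\gamma,1)$ and $Y=\mathbf 1\{X>u\}$, the ratio $I(U;Y)/I(X;Y\mid U=-)$ tends to infinity with $u$. The cost under a single hypothesis thus gives no bound. We need a channel that is cheap under both.

**Theorem 3.** *For every protocol with $T<\infty$, there are channels $W_1,\dots,W_n$ such that $W_i$ is a garbling of both $Q_i^-$ and $Q_i^+$, up to a $(P_{i,-}+P_{i,+})$-null set of inputs, and the following holds. Let $U_i$ be a uniform sign, let $Y_i\sim W_iP_{i,U_i}$, and let $\zeta_i=\mathbb E[U_i\mid Y_i]$. Then*

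$$
\Delta(M_-,M_+)\le8\sum_{i=1}^nI(U_i;Y_i),\tag{3}
$$

$$
\mathrm{TV}(M_-,M_+)\le a+8\sum_{i=1}^n\mathbb E\,h_a(\zeta_i)\qquad(0<a\le\tfrac12).\tag{4}
$$

*Furthermore,*

$$
\mathrm{TV}(M_-,M_+)\le90\,\mathrm{TV}\Big(\bigotimes_iW_iP_{i,-},\ \bigotimes_iW_iP_{i,+}\Big).\tag{5}
$$

So a non-interactive protocol retains a constant fraction of the advantage, and no user reveals more under either hypothesis. The output $Y_i$ will be a random prefix of the transcript. The proof is in Appendix A.

### 4.3 Information bounds under privacy

We now allow coordinate $j$ to have its own pair of distributions, with constant $\lambda_j<\infty$. Put

$$
\Delta_j=\mathbb E\big[\big(\mathbb E[V_j\mid Z,V_{-j}]\big)^2\big].
$$

Any estimate of $V_j$ has mean squared error at least $1-\Delta_j$ and error probability at least $(1-\sqrt{\Delta_j})/2$.

**Theorem 4.** *For every protocol satisfying Assumption A or B, there is $r\in\mathcal R_\kappa$ such that*

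$$
\Delta_j\le96\,\lambda_j\,n\,(r_j+\delta)\qquad\text{for all }j.
$$

Under Assumption B, a mutual information bound is unavailable, because the transcript may reveal a user's data exactly. We instead discard mass $\delta$ from each user's channel. Different parts are discarded under the two hypotheses, and the common garbling in Theorem 3 lets us compare them. The proof is in Appendix C.

## 5 Conclusion

For product distributions under an information budget, interaction improves the testing advantage by at most a constant factor, and no regularity of the distributions is needed. Several questions remain. We know only that the best constant in (2) lies between 2 and 6. Theorem 2 does not determine the error probability when that probability is close to zero. We also do not treat sparse means, or correlated Gaussians whose covariance is unknown.

## References

- J. Acharya, C. Canonne, Z. Sun and H. Tyagi. Unified lower bounds for interactive high-dimensional estimation under information constraints. *NeurIPS*, 2023. arXiv:2010.06562.
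- R. Ahlswede and P. Gács. Spreading of sets in product spaces and hypercontraction of the Markov operator. *Annals of Probability*, 1976.
- A. Avital, A. Kontorovich, R. Vershynin and G. Zou. Total variation distance between product distributions: an analytic proxy. arXiv:2609.21049, 2026.
- L. Barnes, W.-N. Chen and A. Özgür. Fisher information under local differential privacy. arXiv:2005.10783, 2020.
- L. Barnes and A. Özgür. Fisher information and mutual information constraints. arXiv:2102.05802, 2021.
- M. Braverman, A. Garg, T. Ma, H. Nguyen and D. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. *STOC*, 2016.
- M. Bun, J. Nelson and U. Stemmer. Heavy hitters and the structure of local privacy. *PODS*, 2018.
- M. Bun and T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. *TCC*, 2016.
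- Y. Dagan, M. Jordan, X. Yang, L. Zakynthinou and N. Zhivotovskiy. Dimension-free private mean estimation for anisotropic distributions. arXiv:2411.00775, 2024.
- J. Duchi, M. Jordan and M. Wainwright. Minimax optimal procedures for locally private estimation. *JASA*, 2018.
- J. Duchi and R. Rogers. Lower bounds for locally private estimation via communication complexity. *COLT*, 2019. arXiv:1902.00582.
- A. Garg, T. Ma and H. Nguyen. On communication cost of distributed statistical estimation and dimensionality. *NeurIPS*, 2014.
- P. Huber. A robust version of the probability ratio test. *Annals of Mathematical Statistics*, 1965.
- T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. *APPROX-RANDOM*, 2009.
- M. Joseph, J. Mao, S. Neel and A. Roth. The role of interactivity in local differential privacy. *FOCS*, 2019.
- H. Kazemi and V. Jog. Tight information complexity of the coin problem in the broadcast model. arXiv:2608.02776, 2026.
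- S. Warner. Randomized response: a survey technique for eliminating evasive answer bias. *JASA*, 1965.

## Appendix A. Proof of Theorem 3

### A.1 The common garbling

Let $\Lambda$ be the law of the following experiment. Draw independent uniform signs $U_1,\dots,U_n$, draw $X_i\sim P_{i,U_i}$ independently, and run the protocol. Let $\mathcal F_t=\sigma(Z_{\le t})$.

We use the standard rectangle property: given $\mathcal F_t$, the pairs $(U_i,X_i)$ are independent, and a message changes only the conditional law of the speaker's pair. This follows by induction, because given $\mathcal F_{t-1}$ the new message and the speaker's pair are jointly independent of the other pairs.

Put $\xi_i(t)=\mathbb E_\Lambda[U_i\mid\mathcal F_t]$. For $x\in[-1,1]^n$ define

$$
A_s(x)=\prod_k(1+sx_k),\qquad w_{i,s}(x)=\prod_{k\ne i}(1+sx_k),\qquad m_i(x)=\min_sw_{i,s}(x).
$$

Conditioning on $U_1=\dots=U_n=s$ shows that $M_s$ has density $A_s(\xi(T))$ with respect to the law of $Z$ under $\Lambda$.

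Fix $i$ and $s$. Write $\mathcal G_t=\sigma(\mathcal F_t,U_i,X_i)$, $w_t=w_{i,s}(\xi(t))$ and $m_t=m_i(\xi(t))$. Then

$$
w_t=2^{n-1}\Lambda(U_k=s\text{ for all }k\ne i\mid\mathcal G_t),
$$

so $w_t$ is a $\mathcal G_t$-martingale. Under the tilted law $w_T\Lambda$, the pair $(U_i,X_i)$ has its original distribution and $Z\sim Q_i^s(\cdot\mid X_i)$.

As a minimum of two martingales, $m_t$ is a supermartingale. Hence

$$
k_t=m_t-\mathbb E_\Lambda[m_{t+1}\mid\mathcal G_t]\quad(t<T),\qquad k_T=m_T
$$

are nonnegative, and they do not depend on $s$. Each $k_t$ is also $\mathcal F_t$-measurable. Indeed, if user $i$ speaks at time $t+1$, then $m_{t+1}=m_t$. Otherwise $Z_{t+1}$ is independent of $(U_i,X_i)$ given $\mathcal F_t$.

Let $\ell_t=w_t-m_t\ge0$ and $\pi_t=k_t/(\ell_t+k_t)$, with $0/0=1$. Since $\ell_0=0$, we have $\pi_0=1$. Define a channel $K_s$ on transcripts as follows. Scan $t=T,T-1,\dots,0$, stop at $t$ with probability $\pi_t$, and output $Y_i=(t,Z_{\le t})$.

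We have $\ell_T+k_T=w_T$ and $\mathbb E_\Lambda[\ell_{t+1}\mid\mathcal G_t]=\ell_t+k_t$. Since $(\ell_t+k_t)(1-\pi_t)=\ell_t$, backward induction gives

$$
\mathbb E_\Lambda\Big[w_T\prod_{u>t}(1-\pi_u)\,\Big|\,\mathcal G_t\Big]=\ell_t+k_t .
$$

Multiply by $\pi_t$. Under the tilted law, every bounded measurable $f$ then satisfies

$$
\mathbb Ef(U_i,X_i,Y_i)=\sum_{t=0}^T\mathbb E_\Lambda\big[k_t\,f(U_i,X_i,(t,Z_{\le t}))\big].\tag{6}
$$

The right side does not depend on $s$. So $K_-Q_i^-$ and $K_+Q_i^+$ agree for almost every input, and we call this channel $W_i$. Since $k_t$ is $\mathcal F_t$-measurable, (6) also shows that $\zeta_i=\xi_i(t)$ when $Y_i=(t,Z_{\le t})$.

**Lemma 1.** *Let $\Psi:[-1,1]^n\to\mathbb R$ and $\psi:[-1,1]\to\mathbb R$ be continuous, with $\psi(0)=0$. Suppose that for each $i$, the function $\Psi(x)+m_i(x)\psi(x_i)$ is convex in $x_i$. Then*

$$
\Psi(0)-\mathbb E_\Lambda\Psi(\xi(T))\le\sum_i\mathbb E\psi(\zeta_i).
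$$

*Proof.* Summation by parts in (6) gives

$$
\mathbb E\psi(\zeta_i)=\sum_{t=1}^T\mathbb E_\Lambda\Big[m_i(\xi(t))\big(\psi(\xi_i(t))-\psi(\xi_i(t-1))\big)\Big].
$$

Only times with $i_t=i$ contribute. At such a time, $m_i$ and all coordinates other than $\xi_i$ stay fixed. Since $\xi_i$ is a martingale, Jensen's inequality shows that the $t$th term is at least $\mathbb E_\Lambda[\Psi(\xi(t-1))-\Psi(\xi(t))]$. Sum over $t$ and $i$. ∎

### A.2 Proof of (3)

Take $\psi=8\varphi$, so that $\psi''(x)=8/(1-x^2)$, and take

$$
\Psi=\frac{2(A_-A_+)^2}{A_-+A_+},
$$

with value 0 where the denominator vanishes. Then $\Psi(0)=1$. Since $A_-A_+\le1$,

$$
\Delta(M_-,M_+)=1-\mathbb E_\Lambda\frac{2A_-A_+}{A_-+A_+}\le1-\mathbb E_\Lambda\Psi(\xi(T)).
$$

It remains to check the convexity hypothesis of Lemma 1.

Fix all coordinates except $x=x_i$, and write $w_\pm=w_{i,\pm}$. If $w_-w_+=0$, then $\Psi$ and $m_i$ vanish. Otherwise put $c=(w_+-w_-)/(w_++w_-)$. By symmetry we may assume $0\le c<1$. Then

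$$
\Psi=w_-w_+\,m_i\,f(x),\qquad f(x)=\frac{(1+c)(1-x^2)^2}{1+cx}.
$$

As $w_-w_+\le1$, it suffices to prove $f''\ge-8/(1-x^2)$.

Let $y=c(1-x^2)/(1+cx)$. Differentiating twice gives

$$
-\tfrac12(1-x^2)f''(x)=(1-x)(1+x+y)(2-6x^2-4xy-y^2).
$$

Substitute $p=1-x\in(0,2)$, $u=2x+y$ and $B=2p(2-p)$. The right side becomes $p(p+u)(B-u^2)$, and $p+u=1+x+y\ge0$. If $u\le0$, this expression is at most $p^2B$. If $u>0$, it is at most $p^2B+puB-p^2u^2$. In both cases it is at most

$$
p^2B+B^2/4=p^2(4-p^2)\le4 .
$$

This proves (3). ∎

### A.3 Proof of (4)

We clip each user's likelihood ratio, as in Huber (1965). Put $C_a=(1+a)/(1-a)$ and

$$
y_s(x)=\prod_k\min\{1+sx_k,\ C_a(1-sx_k)\},\qquad \Psi=\big(y_-^{-1/a}+y_+^{-1/a}\big)^{-a},
$$

with $\Psi=0$ if $y_-y_+=0$. Then $\Psi\le\min_sy_s\le\min_sA_s$ and $\Psi(0)=2^{-a}\ge1-a$. Therefore

$$
\mathrm{TV}(M_-,M_+)=1-\mathbb E_\Lambda\min_sA_s\le a+\Psi(0)-\mathbb E_\Lambda\Psi(\xi(T)).
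$$

Fix all coordinates except $x=x_i$, and suppose $\Psi$ is not identically zero. Each $y_s$ is piecewise linear in $x$. Put $\omega=(\Psi/y_+)^{1/a}\in[0,1]$. Away from $x=\pm a$,

$$
\frac{\Psi'}{\Psi}=\omega\frac{y_+'}{y_+}+(1-\omega)\frac{y_-'}{y_-},\qquad
\frac{\Psi''}{\Psi}=-\Big(1+\frac1a\Big)\omega(1-\omega)\Big(\frac{y_+'}{y_+}-\frac{y_-'}{y_-}\Big)^2.
$$

There are three cases.

- For $|x|>a$, the two logarithmic derivatives agree, so $\Psi''=0$.
- For $|x|<a$, they differ by $2/(1-x^2)$, and $\Psi\le(1+a)m_i$. Hence $\Psi''\ge-m_i/(a(1-a)^2)\ge-4m_i/a$.
- At $x=\pm a$, one logarithmic derivative drops by $2/(1-a^2)$ and the other is continuous. Hence $\Psi'$ drops by at most $2m_i/(1-a)\le4m_i$.

Take $\psi(x)=2x^2/a$ for $|x|\le a$ and $\psi(x)=8|x|-6a$ otherwise. This function is convex. Its second derivative is $4/a$ on $(-a,a)$, and its slope jumps by 4 at $\pm a$. So Lemma 1 applies, and $\psi\le8h_a$ gives (4). ∎

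### A.4 Proof of (5)

Avital, Kontorovich, Vershynin and Zou (2026) characterize the total variation distance between product measures, up to constants, through a scalar equation. We need one direction of such a characterization and give a direct proof with an explicit constant.

**Lemma 2.** *For arbitrary channels $W_i$, define $\zeta_i$ as in Theorem 3. If $0<a\le1/2$ and $\sum_i\mathbb Eh_a(\zeta_i)\ge a$, then*

$$
\mathrm{TV}\Big(\bigotimes_iW_iP_{i,-},\ \bigotimes_iW_iP_{i,+}\Big)\ge a/10 .
$$

*Proof.* By erasing outputs independently with a suitable probability, we may assume that the sum equals $a$. Let $c_i$ be $\zeta_i/a$ clipped to $[-1,1]$, and put $\nu_i=\mathbb E[\zeta_ic_i]=\mathbb Eh_a(\zeta_i)$.

Under hypothesis $s$, the output $Y_i$ has density $1+s\zeta_i$ with respect to its marginal law. So $\bar c_i=c_i-\mathbb Ec_i$ lies in $[-2,2]$, has mean $s\nu_i$, and has variance at most $2\mathbb Ec_i^2\le2\nu_i/a$. Under any assignment of hypotheses to the users, $\sum_{k\ne i}\bar c_k$ thus has mean in $[-a,a]$ and variance at most 2. By Chebyshev's inequality, it lies in $[-3,3]$ with probability at least $1/2$.

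Let $f$ be clipping to $[-5,5]$. Switch the users from $-$ to $+$ one at a time. Given $\sum_{k\ne i}\bar c_k=z$, switching user $i$ changes the mean of $f(\sum_k\bar c_k)$ by $2\mathbb E[\zeta_if(z+\bar c_i)]$. This is nonnegative, because $\mathbb E\zeta_i=0$ and $f(z+\bar c_i)$ is nondecreasing in $\zeta_i$. It equals $2\nu_i$ when $|z|\le3$. The total change is therefore at least $\sum_i\nu_i=a$, while the range of $f$ has length 10. ∎

Let $\alpha'$ be the supremum of the $a\in(0,1/2]$ with $\sum_i\mathbb Eh_a(\zeta_i)\ge a$, or 0 if there is none. If $\alpha'<1/2$, letting $a\downarrow\alpha'$ in (4) gives $\mathrm{TV}(M_-,M_+)\le9\alpha'$. This bound is trivial if $\alpha'=1/2$. By Lemma 2, the distance between the products is at least $\alpha'/10$. This proves (5). ∎

## Appendix B. Proofs of Theorems 1 and 2

We may assume $T<\infty$. Truncating the transcript does not increase its cost, and $\Delta_j$, $\mathrm{Adv}(Z)$ and $I(V;Z)$ are limits of their truncated values by martingale convergence.

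### B.1 Reduction to one entry

We follow the direct-sum method of Garg, Ma and Nguyen (2014). Let $P_v$ be the law of one user's vector given $V=v$, and let $M_v$ be the law of $Z$. Fix $j$ and $v_{-j}$, and let $v^\pm$ be the two completions. Apply Theorem 3 to the hypotheses $P_{v^-}$ and $P_{v^+}$.

The entries other than $X_{ij}$ have the same law under both hypotheses. Averaging $W_i$ over them gives a channel $\overline W_i$ acting on $X_{ij}$ alone, with the same output laws. Since $W_i$ is a garbling under both hypotheses, data processing gives

$$
I(X_{ij};Y_i\mid U_i)\le\tfrac12\sum_sI(X_{ij};Z\mid V=v^s)=:c_{ij}(v_{-j}).\tag{7}
$$

The $nd$ entries are independent given $V$, so

$$
\sum_{i,j}\mathbb Ec_{ij}(V_{-j})=\sum_{i,j}I(X_{ij};Z\mid V)\le I(X_{\le n};Z\mid V).\tag{8}
$$

Also, $\Delta_j$ is the average of $\Delta(M_{v^-},M_{v^+})$ over $v_{-j}$. By independence of the $V_j$,

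$$
I(V;Z)\le\sum_jI(V_j;Z\mid V_{-j})\le(\log2)\sum_j\Delta_j.\tag{9}
$$

### B.2 Proof of Theorem 1

Inequalities (3) and (7) and the definition of $\lambda$ give

$$
\Delta_j\le8\lambda\sum_iI(X_{ij};Z\mid V).\tag{10}
$$

By (8), $\sum_j\Delta_j\le8\lambda I(X_{\le n};Z\mid V)$. The testing bound follows from $\mathbb P(\hat V_j\ne V_j)\ge(1-\sqrt{\Delta_j})/2$ and the Cauchy–Schwarz inequality.

Since $8\log2<6$, inequality (9) gives $I(V;Z)\le6\lambda I(X_{\le n};Z\mid V)$. Substituting $I(X_{\le n};Z\mid V)=I(X_{\le n};Z)-I(V;Z)$ yields $(1+5\beta)I(V;Z)\le6\beta I(X_{\le n};Z)$. ∎

### B.3 Proof of Theorem 2

Put $r=R/(nd)$. Each $\Gamma_a$ is nondecreasing. It is also concave, because one may choose between two channels at random and announce the choice.

*Upper bounds.* Revealing $V_{-j}$ can only help in testing $V_j$. Hence (4), (7), (8) and Jensen's inequality give

$$
\mathrm{Adv}(Z)\le a+\frac8d\sum_{i,j}\mathbb E\,\Gamma_a(c_{ij}(V_{-j}))\le a+8n\Gamma_a(r).
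$$

If $\alpha<1/2$, let $a\downarrow\alpha$ to obtain $\mathrm{Adv}(Z)\le9\alpha$. If $\alpha=1/2$, this bound is trivial.

Similarly, (3), (9) and $I(U_i;Y_i)\le(\log2)\mathbb E\zeta_i^2$ give $I(V;Z)\le8(\log2)^2dG\le4dG$. The bound $I(V;Z)\le d\log2$ always holds.

*Lower bounds.* Applying a channel with $I(X;Y\mid U)\le r$ to every entry has total cost at most $R$. Let $0<a<\alpha$. Since $\Gamma_a$ is nonincreasing in $a$, we have $n\Gamma_a(r)>a$. So some such channel has $n\mathbb Eh_a(\zeta)\ge a$, where $\zeta=\mathbb E[U\mid Y]$. Lemma 2 gives $\mathrm{Adv}(Z)\ge a/10$. Let $a\uparrow\alpha$.

For the information bound, put $\xi=\mathbb E[V_j\mid Z]$. The Hellinger affinity is multiplicative, so

$$
\mathbb E\sqrt{1-\xi^2}=\big(\mathbb E\sqrt{1-\zeta^2}\big)^n\le e^{-n\mathbb E\zeta^2/2}.
$$

Thus $I(V_j;Z)\ge\frac12\mathbb E\xi^2\ge\frac12(1-e^{-n\mathbb E\zeta^2/2})$. Sum over $j$ and take the supremum over channels. ∎

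## Appendix C. Proof of Theorem 4

We again assume $T<\infty$. Prefixes inherit the privacy guarantee, and $\mathcal R_\kappa$ is compact, so the result passes to the limit. We keep the notation of Appendix B.1.

For any pair of distributions,

$$
I(U;X)\le\beta\le\lambda.\tag{11}
$$

This follows from the classical comparison of $\beta$ with maximal correlation (Ahlswede and Gács, 1976). Explicitly, let $f(X)=\mathbb E[U\mid X]$, and let $Y$ be a sign with conditional mean $\eta f(X)$. As $\eta\to0$, we have $I(X;Y)\sim\eta^2\mathbb Ef^2/2$ and $I(U;Y)\sim\eta^2(\mathbb Ef^2)^2/2$. So $\beta\ge\mathbb Ef^2\ge I(U;X)$.

By (3) and (11), we always have $\Delta_j\le8n\lambda_j$. Any $r_j$ exceeding 1 below may therefore be replaced by 1.

### C.1 Average KL privacy

Let $X^{(i)}$ be the sample with its $i$th entry redrawn given $V$. As in Duchi and Rogers, the chain rule and joint convexity give

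$$
I(X_{\le n};Z\mid V)\le\sum_i\mathbb E\,D_{\rm kl}\big(Q(\cdot\mid X_{\le n})\,\|\,Q(\cdot\mid X^{(i)})\big)\le n\kappa .
$$

Take $r_j=n^{-1}\sum_iI(X_{ij};Z\mid V)$, and apply (8) and (10).

### C.2 Strong data processing with discarded mass

Write $Pg=\int g\,dP$ and $D(y\|u)=y\log(y/u)-y+u$. For $g\ge0$, put

$$
\mathrm{Ent}_P(g)=P(g\log g)-(Pg)\log(Pg)=\inf_{u>0}P\,D(g\|u).
$$

This functional is convex and positively homogeneous. Abbreviate $\mathrm{Ent}_{P_s}$ to $\mathrm{Ent}_s$.

**Lemma 3.** *Let $W$ be a channel with finitely many outputs. Suppose that for each sign $s$ there are functions $0\le g_{s,y}\le W(y\mid\cdot)$ with $\sum_yg_{s,y}\ge1-\delta$, all holding $(P_-+P_+)$-almost everywhere. Then*

$$
I(U;Y)\le\lambda\Big(2\sum_{s,y}\mathrm{Ent}_s(g_{s,y})+4\delta\Big).
$$

*Proof.* Define

$$
\mathcal J(g)=\sum_s(P_sg)\log\frac{2P_sg}{P_-g+P_+g}.
$$

Then $2I(U;Y)=\sum_y\mathcal J(W(y\mid\cdot))$. The functional $\mathcal J$ is nonnegative, convex and homogeneous, hence subadditive.

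For $0\le g\le1$, consider the binary channel that outputs 1 with probability $\eta g(x)$. It has $2I(U;Y)\ge\eta\mathcal J(g)$ and $2I(X;Y\mid U)=\eta\sum_s\mathrm{Ent}_s(g)+O(\eta^2)$. Letting $\eta\to0$ gives

$$
\mathcal J(g)\le\lambda\sum_s\mathrm{Ent}_s(g).\tag{12}
$$

Put $g_y=\min_sg_{s,y}$ and $f_y=W(y\mid\cdot)-g_y$, so that $\sum_yf_y\le2\delta$. Let $p_s$ be the density of $P_s$ with respect to $\bar P=(P_-+P_+)/2$. The function $\sum_sp_s\log p_s$ is nonnegative and has $\bar P$-integral $2I(U;X)$. The log-sum inequality and (11) give

$$
\sum_y\mathcal J(f_y)\le\int\Big(\sum_yf_y\Big)\sum_sp_s\log p_s\,d\bar P\le4\delta\lambda.\tag{13}
$$

Next, for $0\le z\le z'$ and $u>0$, we claim that

$$
D(z\|u)\le4D(z'\|u)+2(z'-z).
$$

If $z\ge u$, this follows from monotonicity. If $z<u$, then

$$
D(z\|u)\le\frac{(u-z)^2}u\le\frac{2(u-z')_+^2}u+2(z'-z),
$$

and $(u-z')_+^2/u\le2D(z'\|u)$. The claim implies

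$$
\mathrm{Ent}_s(g_y)\le4\,\mathrm{Ent}_s(g_{s,y})+2P_s(g_{s,y}-g_y).
$$

Moreover, $\sum_y(g_{s,y}-g_y)\le\sum_y(W(y\mid\cdot)-g_{-s,y})\le\delta$. So (12) gives

$$
\sum_y\mathcal J(g_y)\le\lambda\Big(4\sum_{s,y}\mathrm{Ent}_s(g_{s,y})+4\delta\Big).
$$

Add (13), use subadditivity, and divide by 2. ∎

### C.3 Approximate privacy

We truncate each user's channel against a reference measure. Related truncations convert approximate local privacy to pure privacy (Bun, Nelson and Stemmer, 2018).

Fix $i$ and $v$. Let $Q_i^v$ be the channel from $X_i$ to $Z$ when the other users draw from $P_v$. It is a mixture of $(\varepsilon,\delta)$-private channels, and $M_v=Q_i^vP_v$. Hence, for all $x$ and $S$,

$$
Q_i^v(S\mid x)\le e^\varepsilon M_v(S)+\delta,\qquad M_v(S)\le e^\varepsilon Q_i^v(S\mid x)+\delta .
$$

Let $q(x,z)$ be a jointly measurable density of the part of $Q_i^v(\cdot\mid x)$ that is absolutely continuous with respect to $M_v$. Put $g=\min\{q,e^\varepsilon\}$. Apply the first inequality to $\{q>e^\varepsilon\}$ together with a null set carrying the singular part. Apply the second to $\{q<e^{-\varepsilon}\}$ with that null set removed. For every $x$, this gives

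$$
\int g\,dM_v\ge1-\delta,\qquad\int(e^{-\varepsilon}-g)_+\,dM_v\le\delta .
$$

Where $g\ge1$, we have $D(g\|1)\le(g-1)\log g\le\varepsilon(1-e^{-\varepsilon})g$. Where $g<1$, we have

$$
D(g\|1)\le(1-g)^2\le(1-e^{-\varepsilon})^2+2(e^{-\varepsilon}-g)_+ .
$$

Since $1-e^{-\varepsilon}\le\min\{1,\varepsilon\}$, it follows that $\int D(g\|1)\,dM_v\le2\kappa+2\delta$ for every $x$.

Let $g_j^v(x_j,z)$ be the average of $g(x,z)$ over the other coordinates under $P_v$. Define

$$
e_{ij}(v)=\int\mathrm{Ent}_{v_j}\big(g_j^v(\cdot,z)\big)\,dM_v(z).
$$

Relative entropy with respect to a product measure is at least the sum of the marginal relative entropies. Therefore

$$
\sum_je_{ij}(v)\le\int\mathrm{Ent}_{P_v}(g(\cdot,z))\,dM_v(z)\le2\kappa+2\delta.\tag{14}
$$

Now fix $j$ and $v_{-j}$, and take any finite quantization of the output of $\overline W_i$. Let $K_s$ be the garbling from Theorem 3 followed by this quantization, and set

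$$
g_{s,y}(x_j)=\int K_s(y\mid z)\,g_j^{v^s}(x_j,z)\,dM_{v^s}(z).
$$

For both signs, $K_sQ_i^{v^s}$ is the same quantized channel. So these functions satisfy the hypotheses of Lemma 3. Convexity and homogeneity give $\sum_y\mathrm{Ent}_s(g_{s,y})\le e_{ij}(v^s)$. Taking the supremum over quantizations, we obtain

$$
I(U_i;Y_i)\le\lambda_j\big(2e_{ij}(v^-)+2e_{ij}(v^+)+4\delta\big).
$$

Apply (3) and average over $v_{-j}$. With $e_j=n^{-1}\sum_i\mathbb Ee_{ij}(V)$, this yields

$$
\Delta_j\le32\lambda_jn(e_j+\delta).
$$

By (14), $\sum_je_j\le2\kappa+2\delta$. Take $r_j=\kappa e_j/(2\kappa+2\delta)$, or $r_j=0$ if $\kappa+\delta=0$. Then $\sum_jr_j\le\kappa$ and $e_j\le2r_j+2\delta$. Hence $e_j+\delta\le3(r_j+\delta)$, which proves the theorem. ∎

## Appendix D. Proofs of the corollaries and the example

### D.1 Lower bounds in Corollaries 1 and 2

Let $P_\pm$ be either $N(\pm\gamma,1)$ or the laws on $\{-1,1\}$ with means $\pm\gamma$, where $0<\gamma\le1/4$. We first show that $\lambda\le2\gamma^2$.

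The posterior mean $f(X)=\mathbb E[U\mid X]$ is $\tanh(\gamma X)$ or $\gamma X$. It is symmetric and bounded in absolute value by $\gamma|X|$. Thus, for all real $u$,

$$
\mathbb Ee^{uf(X)}\le\mathbb E\cosh(u\gamma X)\le e^{u^2\gamma^2(1+\gamma^2)/2}.
$$

The Donsker–Varadhan inequality then gives $(\mathbb E[U\mid Y])^2\le2\gamma^2(1+\gamma^2)D_{\rm kl}(P_{X\mid Y}\|P_X)$. So $\beta\le2(\log2)\gamma^2(1+\gamma^2)\le1.5\gamma^2$, and $\lambda\le2\gamma^2$.

For Corollary 2, let $r^*$ minimize $F$ over $\mathcal R_\kappa$. Put

$$
D_j=\sigma_j^2/B_j^2+n(r_j^*+\delta)\ge1,\qquad c=1/384,\qquad\gamma_j^2=c/D_j .
$$

The parameter $\theta_j=\sigma_j\gamma_jV_j$ lies in the box. By Theorem 4, for every protocol there is $r\in\mathcal R_\kappa$ such that the Bayes risk is at least

$$
\sum_j\sigma_j^2\gamma_j^2(1-\Delta_j)\ge cF(r^*)-192c^2\sum_j\frac{\sigma_j^2\,n(r_j+\delta)}{D_j^2}.
$$

First-order optimality gives $\nabla F(r^*)\cdot(r-r^*)\ge0$, where $\partial_jF(r^*)=-n\sigma_j^2/D_j^2$. So the last sum is at most its value at $r=r^*$, which is at most $F(r^*)$. The risk is therefore at least $F(r^*)/768$.

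The same proof applies to product distributions on $\{-1,1\}^d$, with $\sigma_j=B_j=1$. When all $\sigma_j$ are equal and all $B_j$ are equal, symmetry and convexity let us take $r_j^*=\min\{1,\kappa/d\}$, so that $\rho\le r_j^*+\delta\le2\rho$. Corollary 1 follows, with $B_j=\min\{1,\sigma\}$ in the Gaussian case. ∎

### D.2 The constant in Section 3.2

By quantization, it suffices to bound $\mathcal J(g)/\mathrm{Ent}_+(g)$ for nonnegative $g$ on $\{0,1\}$. Normalize $g(0)=1$ and write $P_+g=1+k$, where $k\ge-p$. The case $g(0)=0$ is the limit $k\to\infty$.

As functions of $k$, both $\mathcal J$ and $E=\mathrm{Ent}_+(g)$ vanish at 0, and

$$
\mathcal J'(k)=\log\frac{2(1+k)}{2+k},\qquad E'(k)=L+\log\frac{p+k}{1+k}.
$$

These derivatives also vanish at 0. For $-p<k\le L^{-2}$,

$$
\frac{\mathcal J''}{E''}=\frac{p+k}{(1-p)(2+k)}=O(L^{-2}).
$$

For $k\ge L^{-2}$ and small $p$, we have $\mathcal J'/E'\le(\log2)/(L-\log(1+L^2))$. Integrating these bounds gives $\beta\le\lambda\le(1+o(1))(\log2)/L$. ∎
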